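\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNPpoly}{\mathsf{coNP/poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\NRD}{\mathrm{NRD}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\HCol}{\ensuremath{H}\textnormal{\textsc{-Coloring}}}

\begin{document}

\title{{\bf The Kernel Size of Coloring and Boolean\\ Constraint Problems is Undecidable}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
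The kernel exponent of a parameterized problem is the infimum of the numbers $c$ for which it has a kernel of bit-size $O(k^c)$. Research on $\HCol$ and on constraint satisfaction has aimed at a classification that determines this exponent for every target graph or constraint language.

We prove that no effective classification exists in three settings, unless $\NP \subseteq \coNPpoly$. These are $\HCol$ of edge-colored graphs parameterized by the vertex cover number, $\HCol$ of simple graphs parameterized by the deletion distance to disjoint copies of a given graph, and Boolean constraint satisfaction parameterized by the number of variables. In each of them, it is undecidable whether the exponent equals $4$ or is smaller, and infinitely many exponents lie strictly between $3$ and $4$. In particular, kernel exponents of Boolean constraint satisfaction problems need not be integers. The same statements hold unconditionally for the non-redundancy of Boolean relations. The proof attaches to every simple matroid of rank $r \geq 3$ a problem whose exponent is $r+1$ exactly when the matroid is almost entropic. Its main ingredient is a kernelization algorithm whose size is controlled by information inequalities.
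\end{abstract}

\section{Introduction}

For a fixed graph $H$, the $\HCol$ problem asks whether an input graph has a homomorphism to $H$. It is a special case of the problem $\CSP(\Gamma)$, which asks whether a set of constraints, with relations from a fixed language $\Gamma$, can be satisfied. The classical complexity of such problems can be read off the target. Schaefer~\cite{Schaefer} identified the $\NP$-hard Boolean languages, and Hell and Ne\v{s}et\v{r}il~\cite{HN90} identified the $\NP$-hard graphs. Both criteria can be checked by an algorithm.

This paper asks whether the power of preprocessing can be classified in the same way. A {\em kernel} for a problem with parameter $k$ is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded in terms of $k$. The {\em kernel exponent} of the problem is the infimum of the numbers $c$ for which it has a kernel of bit-size $O(k^c)$. All lower bounds on kernel exponents mentioned below assume that $\NP \not\subseteq \coNPpoly$.

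For $\HCol$, the most studied parameter is the vertex cover number. The exponent of the complete graph on $q \geq 3$ vertices is $q-1$~\cite{JK13,JP19color}. Berkman and Haviv~\cite{BH25} bounded the exponent of every graph $H$ by its non-adjacency witness number $q(H)$. They proved that it is at least $q(H)-1$ for non-bipartite projective cores with $q(H) \geq 4$, and they asked for its exact value and for its behavior under other parameters. Piecyk, Pieterse, Rz{\k a}\.{z}ewski, and Wahlstr\"om~\cite{PPRW25} located the exponent of the list version up to an additive term of one and conjectured an exact formula. Haviv~\cite{Haviv26} determined the exponent of ordinary coloring under the deletion distance to a disjoint union of cliques.

In these problems, the vertices outside the cover act as constraints on the vertices inside it. The underlying question is thus to find the kernel exponent of $\CSP(\Gamma)$ parameterized by the number of variables. The Boolean case has received the most attention. The exponent of $d$-SAT is $d$ for $d \geq 3$~\cite{DvM14}, constraints described by polynomials of degree $d$ have exponent at most $d$~\cite{JP19sparse} (see also~\cite{LW20}), and all languages of arity at most three are classified~\cite{CJP20}. A parallel line of work studies {\em non-redundancy}, the largest number of constraints on $n$ variables none of which follows from the others~\cite{BCK20,Carbonnel22}. This quantity also governs approximate sparsification~\cite{BG25} and streaming~\cite{SV26stream}. It has recently been investigated for Boolean relations of arity four~\cite{BGP26} and for symmetric ones of arity five~\cite{SV26sym}. Over larger domains, every rational number that is at least $1$ occurs as an exponent~\cite{BGJLW25}. Over the Boolean domain, all exponents determined so far are, to our knowledge, integers.

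\subsection{Our Contribution}

We show that these classification programs cannot be completed by an effective criterion in the following three families of problems.
\begin{enumerate}
  \item[(A)] $\HCol$ for an edge-colored graph $H$, parameterized by the vertex cover number.
  \item[(B)] $\HCol$ for a simple graph $H$, parameterized by the number of vertices whose deletion leaves a disjoint union of copies of a connected graph $F$. A member of this family is a pair $(F,H)$. The vertex cover number corresponds to $F=K_1$.
  \item[(C)] $\CSP(\Gamma)$ for a finite Boolean language $\Gamma$, parameterized by the number of variables.
\end{enumerate}

\subsubsection*{Undecidability and Non-integral Exponents}

\begin{theorem}\label{thm:undec}
Assume that $\NP \not\subseteq \coNPpoly$. For each of the families (A), (B), and (C), no algorithm decides whether the kernel exponent of a given member is smaller than $4$. This holds even if the exponent is promised to lie in $(3,4]$.
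\end{theorem}

Some assumption is needed here, since all these problems have kernels of constant size if $\mathsf{P}=\NP$. Our second result shows that the Boolean domain does not force the exponent to be an integer.

\begin{theorem}\label{thm:frac}
Assume that $\NP \not\subseteq \coNPpoly$. In each of the families (A), (B), and (C), the kernel exponent takes infinitely many values in $(3,4)$. Moreover, there is an explicit Boolean language of arity $9$ whose kernel exponent lies between $31/7$ and $119/24$, and thus strictly between $4$ and $5$.
\end{theorem}

For non-redundancy, no assumption is required. Let $\NRD(R,n)$ denote the non-redundancy of a relation $R$ on $n$ variables, and call $\limsup_{n} \log_n \NRD(R,n)$ its {\em non-redundancy exponent}.

\begin{theorem}\label{thm:nrd}
No algorithm decides whether the non-redundancy exponent of a given Boolean relation is smaller than $4$. The non-redundancy exponents of Boolean relations take infinitely many values in $(3,4)$, and there is an explicit Boolean relation $R$ of arity $9$ with
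\[\Omega(n^{31/7}) \leq \NRD(R,n) \leq O(n^{119/24}).\]
\end{theorem}

We stress that our results do not settle the question of~\cite{BH25} for simple graphs under the vertex cover number. Family (A) keeps the parameter and adds edge colors, and family (B) keeps simple graphs and changes the parameter.

\subsubsection*{Kernels from Matroids}

The three theorems come from one construction. A matroid is {\em almost entropic} if its rank function is a limit of joint entropy functions of random variables. Yashfe~\cite{Yashfe25}, building on joint work with K\"uhne~\cite{KY22}, proved that this property is undecidable. We show that it is expressed exactly by the existence of a small kernel.

\begin{theorem}\label{thm:matroid}
Given a simple matroid $M$ of rank $r \geq 3$, one can compute a member of each of the families (A), (B), and (C) with the following properties.
\begin{enumerate}
  \item If $M$ is not almost entropic, then the problem has a kernel of bit-size $O(k^{r+1-\eps})$ for some $\eps>0$.
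  \item If $M$ is almost entropic, then for every $\eps>0$, the problem has no compression of size $O(k^{r+1-\eps})$ unless $\NP \subseteq \coNPpoly$.
\end{enumerate}
\end{theorem}

The Boolean relation has one coordinate for each element of $M$ and one extra coordinate. It requires the ones in the former coordinates to form a flat, and it forbids the all-one tuple. Hard instances come from codes in which every two words agree on a flat. Such codes, and their connection to entropy, appear in the study of spanoids~\cite{DGGW18} and of set systems with restricted intersections. In particular, Kupavskii and Terekhov~\cite{KT26} showed that the exponent of the corresponding extremal problem reaches the rank exactly for almost entropic matroids, and they studied its computability. A lower bound on compression then follows by a composition in the style of~\cite{DvM14,DM12}.

The new ingredient is the kernel. The scopes of an arbitrary instance need not form a code of this kind, and they need not obey any dependency of $M$. A Boolean variable also has no spare values with which a violated dependency could be recorded. We get around this as follows. Once all but two coordinates of a circuit are set to $1$, the remaining two must be equal, so their common value spreads through the connected components of an auxiliary graph. This is the common information of G\'acs and K\"orner~\cite{GK73}. Our algorithm groups the constraints by these components and keeps few from each group. If nearly $n^{r+1}$ constraints survive, then each component carries almost all the entropy of the two coordinates. This recovers the missing dependencies and makes $M$ almost entropic. Every information inequality that $M$ violates therefore improves the size of the kernel. For example, the bound $119/24$ comes from the inequality of Zhang and Yeung~\cite{ZY98}.

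The coloring problems raise one more difficulty, since a vertex outside the cover may be attached to only some of the coordinates of a relation. We handle it with a parity condition that any missing coordinate can satisfy.

\subsection{Outline}
Section~\ref{sec:pre} gives the required background. Section~\ref{sec:kernel} presents the kernel for the Boolean problem, and Section~\ref{sec:lower} proves the lower bound for it. Section~\ref{sec:col} extends both to the coloring problems. Section~\ref{sec:app} derives the theorems stated above, and Section~\ref{sec:conclude} lists open questions.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\ldots,n\}$. For a tuple $x$ and a set $S$ of coordinates, $x_S$ is the restriction of $x$ to $S$. Constants in asymptotic notation may depend on the fixed problem.

\subsection{Graphs and Constraints}

A {\em homomorphism} between graphs maps edges to edges. A graph is {\em rigid} if the identity is its only homomorphism to itself. An {\em edge-colored graph} has one set of undirected edges for each of finitely many colors, so a pair of vertices may carry several colors. Homomorphisms of such graphs must preserve the colors, and a vertex cover must meet the edges of all colors. In families (A) and (B), the input is a graph $G$ together with a set $X$ of $k$ vertices, such that every connected component of $G \setminus X$ is a single vertex in (A) and is isomorphic to $F$ in (B).

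A {\em language} $\Gamma$ is a finite set of relations over a finite domain. An instance of $\CSP(\Gamma)$ is a set of constraints, each applying a relation of $\Gamma$ to a tuple of variables, possibly with repetitions. It is {\em non-redundant} if for every constraint, some assignment violates that constraint and no other. The largest number of constraints in a non-redundant instance of $\CSP(\{R\})$ on $n$ variables is denoted $\NRD(R,n)$.

\subsection{Matroids and Entropy}

We use standard matroid terminology~\cite{Oxley}. Throughout, $M$ is a simple matroid of rank $r \geq 3$ on a ground set $P$ of size $m$, with rank function $\rk$. Its circuits have between $3$ and $r+1$ elements. The empty set is a flat, intersections of flats are flats, and the only flat that contains a basis is $P$.

\begin{lemma}\label{lemma:flat}
For $T \subseteq S \subseteq P$, some flat meets $S$ exactly in $T$ if and only if no circuit $C \subseteq S$ satisfies $|C \setminus T|=1$. In particular, $T$ is a flat if and only if no circuit has exactly one element outside $T$.
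\end{lemma}

\begin{proof}
Such a flat exists exactly when the closure of $T$ avoids $S \setminus T$. An element $c \notin T$ lies in this closure exactly when some circuit $C$ satisfies $C \setminus T=\{c\}$.
\end{proof}

Let $\Ent$ denote Shannon entropy. A function on the subsets of $P$ is {\em entropic} if it has the form $S \mapsto \Ent(\xi_S)$ for finitely supported random variables $(\xi_p)_{p \in P}$. It is {\em almost entropic} if it is a pointwise limit of entropic functions. The almost entropic functions form a closed convex cone~\cite{ZY97}, so the base of the logarithm does not matter. The matroid $M$ is called almost entropic if $\rk$ is. Our bounds are stated in terms of two quantities.

\begin{definition}\label{def:params}
For $\delta \geq 0$, the matroid $M$ is {\em $\delta$-close} if some almost entropic function $h$ satisfies
\[\rk(S)-\delta \leq h(S) \leq \rk(S)+\delta \cdot (|S|-\rk(S)) \quad \text{for all } S \subseteq P.\]
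Let $\eps(M)$ be the minimum of $1$ and the infimum of these $\delta$.

A {\em flat code} of $M$ is a non-empty set $Y \subseteq [q]^P$, with $q \geq 2$, such that $\{p \in P \mid y_p=y'_p\}$ is a flat for all $y,y' \in Y$. Its {\em rate} is $\log_q |Y|$. Let $\alpha(M)$ be the supremum of the rates of the flat codes of $M$.
\end{definition}

Since the cone is closed, $\eps(M)=0$ if and only if $M$ is almost entropic. The following is established in the proof of~\cite[Theorem~1]{Yashfe25}. The matroids in it are the partial Dowling geometries of~\cite{KY22}.

\begin{theorem}[\cite{Yashfe25,KY22}]\label{thm:Yashfe}
There is a finitely presented group with an undecidable word problem, and an algorithm that maps each word $w$ to a finite list of simple matroids of rank $3$, such that $w$ is non-trivial in the group if and only if some matroid in the list is almost entropic.
\end{theorem}

\subsection{Parameterized Complexity}

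A {\em compression} of size $f(k)$ is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance of some problem, with at most $f(k)$ bits. A kernel is a compression into the same problem. A {\em linear-parameter transformation} is a polynomial-time reduction that increases the parameter by at most a constant factor. Polynomial lower bounds on compression carry over along such transformations. We use the following special case of the complementary witness lemma of Dell and van Melkebeek, which extends a result of Fortnow and Santhanam.

\begin{lemma}[\cite{DvM14,FS11}]\label{lemma:OR}
Let $t(s) \geq 1$ be polynomially bounded. Suppose that a polynomial-time algorithm maps any $t(s)$ instances of $3$-SAT, each of length at most $s$, to a string of $O(t(s))$ bits, which belongs to a fixed set if and only if one of the instances is satisfiable. Then $\NP \subseteq \coNPpoly$.
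\end{lemma}

\section{The Kernel}\label{sec:kernel}

We begin with the Boolean problem attached to $M$.

\begin{definition}\label{def:R}
Let $R_M$ consist of all pairs $(b,z) \in \{0,1\}^P \times \{0,1\}$, other than the all-one tuple, for which $\{p \mid b_p=1\}$ is a flat of $M$. Let $\Gamma_M$ consist of $R_M$ and all non-empty Boolean relations of arity at most $3$.
\end{definition}

We describe the algorithm for a slightly more general type of instance, which will also serve the coloring problems.

\begin{definition}\label{def:system}
Let $V$ be a set of $n \geq 2$ variables. An {\em assignment} is a pair of functions $b: V \to \{0,1\}$ and $\pi: V \to \Fset_2$.
\begin{enumerate}
  \item A {\em circuit constraint} $(C,x)$ consists of a circuit $C$ and a tuple $x \in V^C$. It is violated if exactly one $p \in C$ has $b(x_p)=0$.
  \item A {\em guarded equation} $(x,\ell)$ consists of a tuple $x \in V^P$ and an affine function $\ell: \Fset_2^V \to \Fset_2$. It is violated if $b(x_p)=1$ for all $p \in P$ and $\ell(\pi) \neq 0$.
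\end{enumerate}
An {\em $M$-system} is a set of such constraints that contains $(C,x_C)$ for each of its guarded equations $(x,\ell)$ and each circuit $C$.
\end{definition}

\subsection{Keys}

Fix an $M$-system, and let $\calX \subseteq V^P$ be the set of tuples in its guarded equations. We define a constant number of functions on $\calX$, called {\em keys}.
\begin{enumerate}
  \item For every basis $B$, the function $x \mapsto x_B$ is a key.
  \item Consider a circuit $C$ with $|C| \leq r$ and an ordered pair of distinct elements $a,c \in C$. Put $I=C \setminus \{a,c\}$, and fix a set $J$ of size $r-1-|I|$ for which $I \cup \{a\} \cup J$ is a basis. For $u \in V^I$, let $G_u$ be the bipartite graph on two disjoint copies of $V$ that has an edge from $x_a$ on the left to $x_c$ on the right for every $x \in \calX$ with $x_I=u$. Let $\gamma(x)$ be the connected component of $G_{x_I}$ that contains the edge of $x$. The function $x \mapsto (x_I,\gamma(x),x_J)$ is a key.
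\end{enumerate}
All keys are computable in polynomial time. The first lemma shows that tuples with the same value of a key have equivalent guards.

\begin{lemma}\label{lemma:guard}
Suppose that $b$ satisfies all circuit constraints of the system, and that some key takes the same value on $x,x' \in \calX$. If $b(x_p)=1$ for all $p \in P$, then $b(x'_p)=1$ for all $p \in P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:flat}, the set $T=\{p \mid b(x'_p)=1\}$ is a flat, so it suffices to show that it contains a basis. This is clear for a key of the first type. For a key of the second type, $T$ contains $I \cup J$. Put $u=x_I$. Every edge of $G_u$ comes from a tuple $y \in \calX$ with $b(y_p)=1$ for all $p \in I$, and the constraint $(C,y_C)$ then forces $b(y_a)=b(y_c)$. Hence $b$ is constant on each component of $G_u$. As $\gamma(x)=\gamma(x')$, we get $b(x'_a)=b(x_a)=1$, so $T$ contains the basis $I \cup \{a\} \cup J$.
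\end{proof}

The next lemma is the heart of the size analysis.

\begin{lemma}\label{lemma:entropy}
If every key is injective on a set $Y \subseteq \calX$, then $|Y| \leq n^{r-\eps(M)}$.
\end{lemma}

\begin{proof}
Assume that $Y$ is non-empty. It is determined by its restriction to a basis, so $|Y|=n^{r-\delta}$ for some $\delta \geq 0$. We prove that $M$ is $\delta$-close. Let $\xi$ be uniformly distributed on $Y$, measure entropy in base $n$, and put $h(S)=\Ent(\xi_S)$. The function $h$ is almost entropic, each coordinate of $\xi$ has entropy at most $1$, and each key of $\xi$ has entropy exactly $r-\delta$.

If $S$ is contained in a basis $B$, then $h(S) \geq h(B)-|B \setminus S| = |S|-\delta$. By monotonicity, $h(S) \geq \rk(S)-\delta$ for every $S \subseteq P$.

We next claim that for every circuit $C$ and every $c \in C$,
\begin{equation}\label{eq:dep}
\Ent(\xi_c \mid \xi_{C \setminus \{c\}}) \leq \delta.
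\end{equation}
If $|C|=r+1$, then $C \setminus \{c\}$ is a basis, which determines $\xi$. Otherwise, choose $a \in C \setminus \{c\}$, consider the corresponding key, and write $\gamma=\gamma(\xi)$. We have
\[r-\delta = \Ent(\xi_I,\gamma,\xi_J) \leq |I|+\Ent(\gamma \mid \xi_I)+|J| = r-1+\Ent(\gamma \mid \xi_I),\]
so $\Ent(\gamma \mid \xi_I) \geq 1-\delta$. A component is determined by any of its vertices. Thus $\gamma$ is a function of $(\xi_I,\xi_a)$, and it is also a function of $(\xi_I,\xi_c)$. These two facts give, respectively, the first two steps in
\[\Ent(\xi_c \mid \xi_I,\xi_a) \leq \Ent(\xi_c \mid \xi_I,\gamma) = \Ent(\xi_c \mid \xi_I)-\Ent(\gamma \mid \xi_I) \leq \delta,\]
which proves~\eqref{eq:dep}.

Finally, let $S_0$ be a maximal independent subset of a set $S$. Each $c \in S \setminus S_0$ lies in a circuit contained in $S_0 \cup \{c\}$, so $\Ent(\xi_c \mid \xi_{S_0}) \leq \delta$ by~\eqref{eq:dep}. Therefore $h(S) \leq |S_0|+\delta \cdot |S \setminus S_0|$. This shows that $M$ is $\delta$-close, and hence $\delta \geq \eps(M)$.
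\end{proof}

\subsection{The Algorithm}

\begin{proposition}\label{prop:sparsify}
Given an $M$-system on $n$ variables, one can find in polynomial time a subset of $O(n^{r+1-\eps(M)})$ of its constraints that has the same satisfying assignments.
\end{proposition}

\begin{proof}
The circuit constraints are treated by the method of Jansen and Pieterse~\cite{JP19sparse}. A constraint $(C,x)$ is satisfied exactly when the polynomials
\[\prod_{p \in C \setminus \{a\}} b(x_p) - \prod_{p \in C \setminus \{c\}} b(x_p), \qquad a,c \in C,\]
all vanish over $\Fset_2$. They have degree at most $r$, so the polynomials of all circuit constraints span a space of dimension $O(n^r)$. We select a basis among them and keep the constraints from which it came. Every assignment that satisfies these constraints satisfies all circuit constraints. As $\eps(M) \leq 1$, their number is within the claimed bound.

We turn to the guarded equations. Compute the keys once, from the original system, and process them one at a time. For the current key, partition the remaining equations according to its value. In each part, keep a subset whose affine functions form a basis of the span of all the affine functions in that part. At most $n+1$ equations remain in each part.

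Each round preserves the satisfying assignments. Indeed, consider an assignment that satisfies the circuit constraints and the equations kept in the round, and let $(x,\ell)$ be an equation discarded in it. If $b(x_p)=1$ for all $p$, then by Lemma~\ref{lemma:guard} the same holds for every tuple in its part. All affine functions kept in this part thus vanish at $\pi$, and so does $\ell$.

Let $K$ be the number of keys. At the end, each surviving equation shares the value of some key with at most $Kn$ others. A greedy choice gives at least a $1/(Kn+1)$ fraction of the surviving equations, no two of which agree on any key. Their tuples are distinct and form a set to which Lemma~\ref{lemma:entropy} applies. Hence at most $(Kn+1) \cdot n^{r-\eps(M)}$ equations survive.
\end{proof}

Note that the algorithm does not need to know $\eps(M)$.

\begin{theorem}\label{thm:BoolKernel}
Given an instance of $\CSP(\Gamma_M)$ on $n$ variables, one can find in polynomial time a sub-instance with $O(n^{r+1-\eps(M)})$ constraints and the same satisfying assignments. In particular, $\NRD(R_M,n) \leq O(n^{r+1-\eps(M)})$.
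\end{theorem}

\begin{proof}
Keep the $O(n^3)$ distinct constraints of arity at most $3$. For a Boolean assignment $b$, put $\pi=b$. A constraint $R_M(x,z)$ is then equivalent to the circuit constraints $(C,x_C)$ together with the guarded equation $(x,\ell)$, where $\ell(\pi)=\pi(z)$. Apply Proposition~\ref{prop:sparsify} to the resulting $M$-system. For each retained constraint of the system, keep one original constraint that produced it.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Flat Codes}

We need two sources of flat codes. The first is known in the setting of~\cite{KT26}, and we include a short proof for completeness.

\begin{lemma}\label{lemma:code}
If $M$ is almost entropic, then $\alpha(M) \geq r$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and random variables $(\xi_p)_{p \in P}$ with $|\Ent(\xi_S)-\rk(S)| \leq \eta$ for all $S$, in base $2$. Take $d$ independent samples, and view the outcome as a word $y$ indexed by $P$. Let $T$ be the set of words $y$ such that for every $S$, the probability of observing $y_S$ lies between $2^{-d(\rk(S)+2\eta)}$ and $2^{-d(\rk(S)-2\eta)}$. For large $d$, the law of large numbers shows that $T$ has probability at least $1/2$. Therefore $|T| \geq 2^{d(r-2\eta)-1}$, and each coordinate takes at most $2^{d(1+2\eta)}$ values on $T$.

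Let $C$ be a circuit and let $c \in C$. As $\rk(C)=\rk(C \setminus \{c\})$, each value of $y_{C \setminus \{c\}}$ occurs in $T$ with at most $2^{4\eta d}$ values of $y_c$. For each value of $y_{C \setminus \{c\}}$, keep only the words with a most frequent value of $y_c$. Do this in turn for all $L$ pairs $(C,c)$. At least $2^{-4L\eta d} \cdot |T|$ words remain, and two of them that agree on $C \setminus \{c\}$ also agree on $c$. By Lemma~\ref{lemma:flat}, they form a flat code. Letting $d$ grow gives $\alpha(M) \geq (r-2\eta-4L\eta)/(1+2\eta)$, and $\eta$ was arbitrary.
\end{proof}

\begin{lemma}\label{lemma:contract}
If all contractions $M/p$ with $p \in P$ are representable over one finite field, then $M$ has a flat code of rate $(r-1)m/(m-1)$. In particular, $\alpha(M)>2$ whenever $r=3$.
\end{lemma}

\begin{proof}
Let $\Fset$ be the field. For each $p \in P$, represent $M/p$ by vectors $w_{p,a} \in \Fset^{r-1}$ for $a \neq p$, and put $w_{p,p}=0$. For any $v \in \Fset^{r-1}$, the set $\{a \in P \mid \langle v,w_{p,a} \rangle=0\}$ is a flat of $M$, and it equals $P$ only if $v=0$. Map each tuple $(v_p)_{p \in P}$ of vectors in $\Fset^{r-1}$ to the word whose coordinate $a$ is $(\langle v_p,w_{p,a} \rangle)_{p \neq a} \in \Fset^{m-1}$. Two words agree on an intersection of flats, and this intersection is proper if the tuples differ. We get a flat code with $|\Fset|^{(r-1)m}$ words over an alphabet of size $|\Fset|^{m-1}$. For $r=3$, the contractions have rank $2$ and are representable over every sufficiently large field.
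\end{proof}

\subsection{The Composition}

\begin{theorem}\label{thm:BoolLower}
If $M$ has a flat code of rate $\alpha$, then $\NRD(R_M,n) \geq \Omega(n^{1+\alpha})$. Moreover, for every $\eps>0$, the problem $\CSP(\Gamma_M)$ parameterized by the number of variables $n$ has no compression of size $O(n^{1+\alpha-\eps})$ unless $\NP \subseteq \coNPpoly$.
\end{theorem}

\begin{proof}
Let $Y \subseteq [q]^P$ be the code, let $d \geq 1$, and put $W=[q]^d$ and $N=q^d$. Since flats are closed under intersection, the product $Y^d$ is a flat code with $N^\alpha$ words over the alphabet $W$. Introduce $(m+1)N$ variables $v_{p,w}$ and $z_w$, for $p \in P$ and $w \in W$. For each $\omega=(y,w)$ in $\Omega=Y^d \times W$, define the constraint
\[K_\omega = R_M\big((v_{p,y_p})_{p \in P},z_w\big).\]
Let $\sigma_\omega$ assign $1$ to the variables of $K_\omega$ and $0$ to all others. It violates $K_\omega$. On any other constraint $K_{(y',w')}$, its ones in the coordinates of $P$ form the flat on which $y$ and $y'$ agree, and some variable gets $0$. So $\sigma_\omega$ violates only $K_\omega$. This gives a non-redundant instance with $N^{1+\alpha}$ constraints for every $d$, proving the first statement. Note that the all-zero assignment satisfies every $K_\omega$.

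For the second statement, assume that $\eps<1$, and let $A$ be a large constant. Given $s$, choose the least $d \geq 1$ with $N \geq s^A$, and put $t(s)=|\Omega|=N^{1+\alpha}$. Consider $t(s)$ formulas $(\varphi_\omega)_{\omega \in \Omega}$ in $3$-CNF, each of length at most $s$. We may assume that they use the same $s$ variables, and that their clauses come from the set of all $8s^3$ triples of literals. Build an instance of $\CSP(\Gamma_M)$ as follows.
\begin{enumerate}
  \item For each of the $8s^3$ possible clauses $c$, take a fresh copy of the $(m+1)N$ variables above. Place the constraint $K_\omega$ on this copy for every $\omega$ such that $c$ occurs in $\varphi_\omega$.
  \item Add $s$ variables for a truth assignment $\tau$, and $O(d)$ variables for an index $\omega^* \in \Omega$. The index consists of $d$ elements of $Y$ and $d$ elements of $[q]$, each decoded from a constant number of bits by a fixed surjection.
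  \item Force the copy of each clause $c$ to be all-zero if $\tau$ satisfies $c$, and to equal $\sigma_{\omega^*}$ otherwise. The required value of each variable is computed from $\tau$ and $\omega^*$ by a circuit with $O(d)$ gates of fan-in two. Each gate is expressed by one variable and one constraint of arity at most $3$.
\end{enumerate}
A choice of $\tau$ and $\omega^*$ determines all other variables. It satisfies the instance exactly when no clause falsified by $\tau$ occurs in $\varphi_{\omega^*}$. Thus the instance is satisfiable if and only if some $\varphi_\omega$ is.

The construction takes polynomial time and uses $n=O(s^3Nd) \leq O(N^{1+4/A})$ variables. If $A$ is large enough that $(1+4/A)(1+\alpha-\eps) \leq 1+\alpha$, then a compression of size $O(n^{1+\alpha-\eps})$ outputs $O(t(s))$ bits. Lemma~\ref{lemma:OR} completes the proof.
\end{proof}

\section{Coloring Problems}\label{sec:col}

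In this section, we attach to $M$ a member of family (A) and a member of family (B), and we prove that both obey the bounds obtained for $\CSP(\Gamma_M)$.

\subsection{The Target Graphs}

Let $D=\{0,1\} \times \Fset_2$. We call the two entries of an element of $D$ its {\em mark} and its {\em parity}. Let $Q$ be the relation over $D$ with coordinate set $P \cup \{0\}$, where $0 \notin P$, that consists of the tuples $(b_i,\pi_i)_i$ satisfying the following two conditions.
\begin{enumerate}
  \item The set $\{p \in P \mid b_p=1\}$ is a flat.
  \item If this flat is $P$, then $\sum_{i \in P \cup \{0\}} \pi_i=1$.
\end{enumerate}
The tuple all of whose entries are $(0,0)$ lies in $Q$. Let $\Lambda$ consist of $Q$ and all non-empty relations over $D$ of arity at most $3$, and put $\calT=\{(R,t) \mid R \in \Lambda,~t \in R\}$.

\subsubsection*{The Edge-Colored Target}
The graph $H_A$ has vertex set $D \cup \calT \cup \{\star\}$. There is a color $u_{R,i}$ for each $R \in \Lambda$ and each coordinate $i$ of $R$, and the edges of this color join each $(R,t) \in \calT$ to $t_i \in D$. The edges of one more color, $u_\star$, join $\star$ to all of $D$.

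\subsubsection*{The Simple Target}
Here the role of the colors is played by vertices of a rigid graph. We use a variant of a standard construction (see~\cite[Chapter~4]{HNbook}).

\begin{lemma}\label{lemma:rigid}
For every $j \geq 1$, one can compute a connected rigid graph $F$ in which every vertex lies in a triangle, together with $j$ vertices at pairwise distance at least $3$.
\end{lemma}

\begin{proof}
Put $L=6j+12$. On the vertex set $\{0,\ldots,L\}$, join two vertices whose difference is $1$ or $2$, and call the resulting graph the strip. Obtain $F$ by adding the chords $\{0,5\}$ and $\{0,L\}$. The vertices $10,15,\ldots,5j+5$ are at pairwise distance at least $3$.

Up to renaming the colors, the only proper $3$-coloring of the strip is $i \mapsto i \bmod 3$. Since $3$ divides $L$, the graph $F$ is not $3$-colorable. However, $F \setminus \{v\}$ is $3$-colorable for every vertex $v$. For $v \in \{0,L\}$, use the coloring above. Otherwise, color $i<v$ by $i \bmod 3$ and $i>v$ by $\sigma(i \bmod 3)$, where $\sigma$ is a permutation of $\mathbb{Z}_3$ with $\sigma(1)=0$ and $\sigma(v+1) \neq v-1$. Such a permutation exists for every $v$. The first condition takes care of the chords, and the second takes care of the edge $\{v-1,v+1\}$.

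It follows that every homomorphism from $F$ to itself is onto, and is thus an automorphism. The chords are the only edges that lie in no triangle, so an automorphism preserves the strip and is either the identity or the reversal. It must also fix the vertex $5$, the only one of degree $5$, so it is the identity.
\end{proof}

Take such a graph $F$ with one distinguished vertex $u_{R,i}$ for each $R \in \Lambda$ and each coordinate $i$ of $R$. The graph $H_B$ consists of the independent set $D$ and of disjoint copies $F_{R,t}$ of $F$, one for each $(R,t) \in \calT$. For each coordinate $i$ of $R$, the vertex $u_{R,i}$ of $F_{R,t}$ is joined to $t_i \in D$. There are no other edges.

No vertex of $D$ lies in a triangle. A homomorphism from $F$ to $H_B$ therefore avoids $D$, and by connectivity it lands in a single copy. By rigidity, it is the canonical map onto that copy. We can thus identify the homomorphisms from $F$ to $H_B$ with the elements of $\calT$.

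\subsection{The Transformation}

\begin{lemma}\label{lemma:transform}
There are linear-parameter transformations from $\CSP(\Gamma_M)$ to the problem given by $H_A$ in family (A) and to the problem given by $(F,H_B)$ in family (B).
\end{lemma}

\begin{proof}
We first pass to $\CSP(\Lambda)$. Replace each Boolean variable $v$ by two variables $v'$ and $v''$, and require them to take the values $(b,0)$ and $(b,1-b)$ for some $b \in \{0,1\}$. Apply the constraints of arity at most $3$ to the marks of the variables $v'$. Replace $R_M(x,z)$ by the constraint $Q$ with $x'_p$ in each coordinate $p \in P$ and $z''$ in coordinate $0$. The sum of its parities is $1$ exactly when $z$ has the value $0$, so the new instance is equivalent to the old one. Also add the trivial constraint $D^2(v,v)$ for every variable $v$ of the new instance, and let $X$ be the set of these variables.

In family (A), add for each constraint $R(x)$ a vertex joined to each $x_i$ in color $u_{R,i}$. Join each variable to a new vertex in color $u_\star$. Every variable now meets the color $u_\star$ and another color, so a homomorphism to $H_A$ must map it into $D$.

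In family (B), add for each constraint $R(x)$ a copy of $F$ whose vertex $u_{R,i}$ is joined to $x_i$ for every $i$. Because of its trivial constraint, every variable is adjacent to two distinguished vertices of one copy of $F$. These have no common neighbor in $F$, so a homomorphism to $H_B$ must map the variable into $D$.

In both cases, a map from $X$ to $D$ extends to the part added for $R(x)$ exactly when the image of $x$ lies in $R$. Hence the graph has a homomorphism to the target if and only if the instance is satisfiable. The parameter is $|X|$.
\end{proof}

\subsection{The Coloring Kernel}

We treat the two problems together. Let $(G,X)$ be an instance, and let $H$ be the target. A {\em pattern} is a set of pairs $(u,x)$ with $x \in X$, where $u$ is an edge color in family (A) and a vertex of $F$ in family (B). Each component of $G \setminus X$ has a pattern, which lists its edges to $X$. Conversely, every pattern can be realized by a new component.

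A {\em placement} is a homomorphism from a component to $H$. It is a vertex of $H_A$ in family (A) and an element of $\calT$ in family (B). For a map $\phi: X \to V(H)$, let $A_\phi(u,x)$ be the set of placements that, together with $\phi$, preserve the edge described by $(u,x)$. We say that $\phi$ {\em satisfies} a pattern if some placement lies in $A_\phi(u,x)$ for all of its pairs. Thus $G$ maps to $H$ if and only if some homomorphism from $G[X]$ to $H$ satisfies the patterns of all components.

For $S \subseteq P \cup \{0\}$, a pattern of the form $\{(u_{Q,i},x_i) \mid i \in S\}$ is called an {\em $S$-pattern}. If $C$ is a circuit, we associate with a $C$-pattern the circuit constraint $(C,x)$. With a $(P \cup \{0\})$-pattern we associate the guarded equation $(x_P,\ell)$, where $\ell(\pi)=1+\sum_i \pi(x_i)$. Patterns of these two kinds are called {\em essential}. A map from $X$ to $D$ is viewed as an assignment $(b,\pi)$.

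\begin{lemma}\label{lemma:minimal}
Suppose that $\phi$ fails to satisfy a pattern with more than three pairs, but satisfies all of its proper subsets. Then the pattern is essential, $\phi$ maps all of its vertices into $D$, and these values violate the associated constraint.
\end{lemma}

\begin{proof}
By the definition of the targets, each set $A_\phi(u,x)$ is of one of three kinds. It may have at most one element. In family (A), it may equal $D$. Otherwise, $u=u_{R,i}$ for some $R$ and $i$, the value $\phi(x)$ lies in $D$, and the set is $\{(R,t) \mid t \in R,~t_i=\phi(x)\}$.

By minimality, the sets of our pattern are distinct and pairwise intersecting. None of them is a singleton, as its element would be missed by another set. None of them is $D$, which is disjoint from the sets of the third kind. So all of them are of the third kind, with the same relation $R$ and with distinct coordinates $i$. As there are more than three coordinates, $R=Q$. We thus have an $S$-pattern on which the values of $\phi$ do not extend to a tuple of $Q$.

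If some circuit $C \subseteq S$ has exactly one coordinate with mark $0$, then $S=C$ by minimality, and we are done. Otherwise, by Lemma~\ref{lemma:flat}, the marks extend to a flat. If some coordinate were missing from $S$, then its parity could be chosen so as to complete a tuple of $Q$. Hence $S=P \cup \{0\}$, and the guarded equation is violated.
\end{proof}

A coloring may also send vertices of $X$ outside $D$. The next lemma shows that this does not interfere with the algorithm.

\begin{lemma}\label{lemma:decode}
For every $\phi: X \to V(H)$, there is a map $\psi: X \to D$ that agrees with $\phi$ on $\phi^{-1}(D)$ and satisfies the constraint associated with every essential pattern that $\phi$ satisfies.
\end{lemma}

\begin{proof}
If $\phi(x) \in D$, put $\psi(x)=\phi(x)$. In family (B), if $\phi(x)$ lies in a copy $F_{Q,t}$ and is adjacent there to $u_{Q,i}$, put $\psi(x)=t_i$. This is well defined, because distinguished vertices have no common neighbor in $F$. In all other cases, put $\psi(x)=(0,0)$.

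Suppose that $\phi$ satisfies an essential $S$-pattern. If it does so through a placement $(Q,t)$, then $\psi(x_i)=t_i$ for all $i \in S$. Under any other placement, the values $\phi(x_i)$ lie in $\calT$ in family (A), and in a copy $F_{R,t}$ with $R \neq Q$ in family (B). Then $\psi(x_i)=(0,0)$ for all $i \in S$. In either case, the values of $\psi$ form a restriction of a tuple of $Q$, so they satisfy the associated constraint.
\end{proof}

\begin{theorem}\label{thm:ColKernel}
The problems given by $H_A$ and by $(F,H_B)$ have kernels with $O(k^{r+1-\eps(M)})$ vertices and bit-size $O(k^{r+1-\eps(M)} \cdot \log k)$.
\end{theorem}

\begin{proof}
List the patterns that are contained in the pattern of some component of $G \setminus X$ and that either have at most three pairs or are essential. They have bounded size, so this takes polynomial time. The constraints associated with the listed essential patterns form an $M$-system on $X$. Apply Proposition~\ref{prop:sparsify} to it. Keep one essential pattern for each retained constraint, along with all $O(k^3)$ listed patterns with at most three pairs. Return the set $X$ and the graph $G'$ obtained from $G[X]$ by adding one component for each kept pattern. Each of these components is described by $O(\log k)$ bits, so the size bounds follow.

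If $G$ maps to $H$, then so does $G'$, since every kept pattern is contained in an original one. Conversely, let $\phi$ be the restriction to $X$ of a homomorphism from $G'$ to $H$. The map $\psi$ of Lemma~\ref{lemma:decode} satisfies the retained constraints, and hence the entire system. Suppose that $\phi$ fails to satisfy the pattern of some component of $G \setminus X$, and take a minimal subset of this pattern that it fails to satisfy. This subset has more than three pairs, since all smaller ones were kept. By Lemma~\ref{lemma:minimal}, it is essential and $\psi$ violates its constraint, a contradiction. So $\phi$ extends to $G$.
\end{proof}

\section{Kernel Bounds for Concrete Matroids}\label{sec:app}

We refer to $\CSP(\Gamma_M)$ and to the two problems of Section~\ref{sec:col} as {\em the problems of $M$}. Their descriptions are computable from $M$.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
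If $M$ is not almost entropic, then $\eps(M)>0$. Theorems~\ref{thm:BoolKernel} and~\ref{thm:ColKernel} then give kernels of bit-size $O(k^{r+1-\eps})$ for every $\eps<\eps(M)$. If $M$ is almost entropic, then by Lemma~\ref{lemma:code} it has flat codes whose rates approach $r$. The lower bounds follow from Theorem~\ref{thm:BoolLower} and Lemma~\ref{lemma:transform}.
\end{proof}

The same results give a bound for every $M$. Let $\kappa(M)$ denote either the non-redundancy exponent of $R_M$ or, assuming that $\NP \not\subseteq \coNPpoly$, the kernel exponent of any one of the problems of $M$. In each case,
\begin{equation}\label{eq:sandwich}
1+\alpha(M) \leq \kappa(M) \leq r+1-\eps(M).
\end{equation}

\subsection{The V\'amos Matroid}

The V\'amos matroid $V_8$ has rank $4$, and its ground set is the union of four disjoint pairs $A,B,C,E$. Writing unions by juxtaposition, its dependent sets of size $4$ are $AB$, $AC$, $BC$, $AE$, and $BE$. All other sets of size at most $4$ are independent. The relation $R_{V_8}$ has arity $9$.

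\begin{lemma}\label{lemma:vamos}
The matroid $V_8$ has a flat code of rate $24/7$, and $\eps(V_8) \geq 1/24$.
\end{lemma}

\begin{proof}
Contracting an element gives a simple matroid of rank $3$ on seven points. Its only lines with more than two points are two or three lines of size $3$ through a common point. Such a matroid is representable over every sufficiently large field, so Lemma~\ref{lemma:contract} gives the code.

Suppose that $h$ shows that $V_8$ is $\delta$-close. Write $I(A;B \mid C)=h(AC)+h(BC)-h(ABC)-h(C)$, and similarly for the other terms below. Every almost entropic function satisfies the inequality of Zhang and Yeung~\cite{ZY98}, which in the form given in~\cite{DFZ11} reads
\[I(A;B) \leq 2I(A;B \mid C)+I(A;C \mid B)+I(B;C \mid A)+I(A;B \mid E)+I(C;E).\]
By Definition~\ref{def:params}, the value of $h$ lies in $[2-\delta,2]$ on each pair. It is at most $3+\delta$ on the five dependent sets, and at least $4-\delta$ on $ABC$, $ABE$, and $CE$. The left side is therefore at least $1-3\delta$. Each conditional term is at most $4\delta$, and $I(C;E) \leq \delta$. We obtain $1-3\delta \leq 21\delta$, that is, $\delta \geq 1/24$.
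\end{proof}

Thus $31/7 \leq \kappa(V_8) \leq 119/24$. A kernel of this size cannot be obtained by describing $R_{V_8}$ with polynomial equations as in~\cite{JP19sparse}. A description of degree $d$ gives non-redundancy $O(n^d)$, so it would need $d \geq 5$.

\subsection{Matroids of Rank Three}

\begin{proof}[Proof of Theorems~\ref{thm:undec},~\ref{thm:frac}, and~\ref{thm:nrd}]
The statements about arity $9$ follow from Lemma~\ref{lemma:vamos}, together with Theorems~\ref{thm:BoolKernel} and~\ref{thm:BoolLower}.

Now let $M$ be a simple matroid of rank $3$. By~\eqref{eq:sandwich} and Lemma~\ref{lemma:contract}, we have $3<\kappa(M) \leq 4$. By~\eqref{eq:sandwich} and Lemma~\ref{lemma:code}, we have $\kappa(M)=4$ if and only if $M$ is almost entropic. An algorithm that decides whether $\kappa(M)<4$ could be applied to each matroid in the list of Theorem~\ref{thm:Yashfe}, and would thus solve an undecidable word problem.

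It remains to show that $\kappa(M)$ takes infinitely many values in $(3,4)$. Otherwise, there is a rational $\delta>0$ such that $\kappa(M) \leq 4-\delta$ for every simple matroid $M$ of rank $3$ that is not almost entropic. By~\eqref{eq:sandwich} and Lemma~\ref{lemma:code}, a simple matroid of rank $3$ is then almost entropic if and only if it has a flat code of rate larger than $3-\delta$. If such a code exists, exhaustive search finds it. Hence the non-trivial words of the group in Theorem~\ref{thm:Yashfe} are recursively enumerable. The trivial words of a finitely presented group are recursively enumerable as well. The word problem is therefore decidable, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

We have shown that optimal kernel sizes for coloring and Boolean constraint problems can depend on which information inequalities are valid, and that as a result they cannot be determined by an algorithm. The obstruction concerns the analysis alone. One algorithm, based on connected components and Gaussian elimination, attains all of our upper bounds, and the undecidable question is how much it removes.

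The most natural remaining case is $\HCol$ of simple graphs under the vertex cover number. There, a vertex outside the cover cannot tell its neighbors apart, whereas our relations rely on the order of their coordinates. The gadgets that supply this order in family (B) depend on the matroid, and the class of their disjoint unions is not hereditary. It would be interesting to obtain undecidability for simple graphs under a standard parameter. Our results also leave open whether one can decide if a language has a kernel of near-linear size. Finally, we have not computed any non-integral Boolean exponent exactly, and we do not know which numbers occur.

\end{document}
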